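# Phase transitions and exact localization lengths in an exclusion process of extended particles

Claude

*Autonomous unpublished manuscript*

We consider particles of length $\ell$ which enter an open chain with rate $\alpha$, hop to the right, and leave with rate $\beta$. For $\ell=1$ the density profile was found by Schütz and Domany and by Derrida et al. For $\ell\ge2$ the steady state is not known. Here we prove the conjectured phase diagram for every $\ell$ and obtain the localization length of the profile exactly, from a polynomial of degree $\ell$. The length is found in the low density phase of the standard model, and in both the low and the high density phase when the exit is a reservoir. Each of these phases splits in two. For $\ell\ge2$ the dividing lines are curved, and the length differs from the one given by domain wall theory.

**Key words:** exclusion process, extended particles, localization length, last passage percolation

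## 1. Introduction

Exclusion processes with open ends are the basic examples of boundary induced phase transitions [1]. They were first proposed as models of protein synthesis [2], in which each particle is a ribosome covering about twelve sites.

The model is defined in continuous time on sites $1,\dots,N$, with $N>2\ell$. We set $\tau_x=1$ if the left end of a particle is at $x$, and $\tau_x=0$ otherwise. A particle is injected at site 1 with rate $\alpha>0$ if $\tau_1=\dots=\tau_\ell=0$. A particle at $x$ hops to $x+1$, or leaves if $x=N$, provided there is no particle at $x+\ell$. The hopping rate is 1 except at the exit, where we consider two rules:

- **(S)** The jump from site $N$ has rate $\beta>0$. This is the standard model.
- **(R)** The jumps from the last $\ell$ sites have rate $\beta>0$. This exit is a reservoir, the particle-hole image of the entrance.

The rules coincide for $\ell=1$. In that case Schütz and Domany [3], using the recursions of [4], and Derrida et al. [5] computed the profile exactly. They found that the low and high density phases each contain two subphases, separated by the lines $\beta=1/2$ and $\alpha=1/2$. The profile was later obtained for partial asymmetry [6], and sharp approximations of the whole steady state are now available [7]. These results concern $\ell=1$ and rely on an explicit steady state. For other models one usually turns to the phenomenological domain wall theory [8].

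For $\ell\ge2$ the model is soluble on a ring or an infinite line [9]. With open ends, refined mean field theory [2,10], an extremal principle [11] and hydrodynamic arguments [12] predict that the current $j_N$ under rule (S) tends to

$$j=J(\min\{\alpha,\beta,\alpha^*\}),\qquad J(s)=\frac{s(1-s)}{1+(\ell-1)s},\qquad \alpha^*=\frac1{1+\sqrt\ell}. \tag{1.1}$$

We know of no proof of (1.1), and of no exact result on the decay of the profile or on the subphases for any $\ell\ge2$.

Here we prove (1.1) and extend the localization lengths and subphase lines of [3] to all $\ell$. The method needs no formula for the steady state. In sec. 2 we study the recursion for the jump times and derive the current. In sec. 3 we state the result for the profile, which is proved in sec. 4. The phase diagram is discussed in sec. 5.

## 2. Exact results for the recursion relations

Let $T(p)$, with $p=(x+\ell i,i)\in\mathbb Z^2$, be the time at which particle $i$ leaves site $x$. The value $x=0$ stands for injection. Then

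$$T(p)=\max\{T(p-e_1),T(p-e_2)\}+\omega_p \tag{2.1}$$

on the strip $0\le x(p)\le N$, where

$$x(p)=t_2p_1-t_1p_2,\qquad t=(\ell,1).$$

Neighbours outside the strip are omitted. The weights $\omega_p$ are independent and exponential, each with the rate of the corresponding jump. Thus $T$ is a last passage time, the maximal weight of an up-right path. Maximizing paths are called geodesics. For $\ell=1$ this representation was used in [13].

The strip has period $t$, and any two of its points $p\le q$ are joined by a path inside it. Exchanging the coordinates replaces $t$ by $(1,\ell)$ and, after a shift, $x$ by $N-x$. We allow both values of $t$.

The weight of a path never includes its first point. We write $L(p,q)$ for the passage time in the plane with all rates equal to 1. Positive constants $C,\nu$ are independent of $N$ and of all distances. For a vector $w\ge0$ put $|w|=w_1+w_2$ and

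$$\Phi_w(s)=w_2\log s-w_1\log(1-s),\qquad \Phi_w[c,d]=\Phi_w(d)-\Phi_w(c),\qquad f=\Phi_t .$$

All arguments lie in $(0,1)$. The function $f'$ is strictly convex, with its minimum at $a^*=\sqrt{t_2}/(\sqrt{t_1}+\sqrt{t_2})$. For $t=(\ell,1)$ we have $f'=1/J$ and $a^*=\alpha^*$.

**A stationary solution.** Consider the region $x(p)\ge0$, $p_2\ge0$. Above row 0, call the sites with $0\le x<t_2$ *sources*. They are the sites without a left neighbour. Let $H$ solve (2.1) above row 0, with rate $d$ at the sources and rate 1 elsewhere. On row 0 let $H(0)=0$ and take independent exponential increments of rate $1-c$. The quadrant is included as the case $t=(0,1)$.

If $c=d$, the increments of $H$ along any down-right path are independent and exponential, with rate $1-d$ on horizontal edges and rate $d$ on vertical ones. This is the Burke property [14]. Its proof is an induction on the number of sites above row 0 that lie weakly south-west of the path.

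At a site with two predecessors, the incoming increments $(I,I')$ become $(\omega+(I-I')^+,\,\omega+(I'-I)^+)$, which has the same law. This lets us remove an outer corner of the path, after extending the path by one edge if necessary. If the path starts with a downward step from a source, its first increment is a fresh weight of rate $d$, and we remove that step. Sites without a lower neighbour can be admitted in the same way if they have rate $1-d$.

For arbitrary $c,d$ and $\theta=d-c$,

$$E\,e^{\theta H(q)}=e^{\Phi_q[c,d]}. \tag{2.2}$$

To see this, change the rate of the first $q_1$ increments on row 0 to $1-d$. The left side becomes $\left(\frac{1-c}{1-d}\right)^{q_1}$ times the stationary expectation of $e^{\theta(H(q)-H(q_1,0))}$, which equals $(d/c)^{q_2}$. For the quadrant, (2.2) is due to Rains and this proof to Emrah, Janjigian and Seppäläinen [15].

In the quadrant $H$ dominates $L$. Hence

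$$E\,e^{\theta L(p,q)}\le e^{\Phi_{q-p}[c,d]},\qquad \theta=d-c>0. \tag{2.3}$$

Taking $\theta$ small, we see that with probability tending to 1 as $m\to\infty$,

$$L(p,q)\le\Phi'_{q-p}(s)+\varepsilon m \tag{2.4}$$

for all $p\le q$ in a box of size $O(m)$ and all $s$ in a given compact subset of $(0,1)$.

**A single boundary.** Keep one boundary of the strip, whose special sites have rate $\gamma$, and remove the other. Let $G$ be the passage time in the resulting half-plane, and let $o$ be a lattice point on its edge. By superadditivity the limits

$$\mu=\lim_m\frac{G(o,o+mt)}m,\qquad \Lambda(\theta)=\lim_m\frac1m\log E\,e^{\theta G(o,o+mt)}$$

exist for $\theta\ge0$. The function $\Lambda$ is convex, $\Lambda(0)=0$, and $Ee^{\theta G(o,o+mt)}\le e^{m\Lambda(\theta)}$. Extending a path by a bounded number of steps gives the same bound, up to a constant, between any two special sites.

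Now cut a path at its first and last special sites and apply (2.3) to the outer pieces. If $\theta=d-c>0$ and $\Lambda(\theta)\le f[c,d]$, we obtain

$$E\,e^{\theta G(p,p+w)}\le C(1+|w|)^2e^{\Phi_w[c,d]}. \tag{2.5}$$

For a boundary of sources we claim that

$$\begin{aligned}&\Lambda(\theta)\le f[d-\theta,d]&&\text{for } d\le\gamma,\\ &\Lambda(\theta)=f[\gamma-\theta,\gamma]&&\text{if } f'(\gamma)<f'(\gamma-\theta),\\ &\mu=f'(\min\{\gamma,a^*\}).\end{aligned} \tag{2.6}$$

The first line follows from (2.2), because $H(mt)$ dominates $G(0,mt)$.

For the second line take $d=\gamma$, $c=\gamma-\theta$, and shift $[c,d]$ slightly to the right, to $[c',d']$. Then $f[c',d']<f[c,d]$ and $\Phi_{e_1}[c',d']>\Phi_{e_1}[c,d]$. Cut the path for $H(mt)$ where it leaves row 0 and where it first meets a source. Using (2.3) with $[c',d']$ on the middle piece gives

$$e^{mf[c,d]}=Ee^{\theta H(mt)}\le Cm^2e^{m\max\{f[c',d'],\,\Lambda(\theta)\}}.$$

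This forces $\Lambda(\theta)\ge f[c,d]$.

The upper bound on $\mu$ follows from $\mu\le\Lambda(\theta)/\theta$. Rost's theorem [16] states that $L(0,mt)/m\to(\sqrt{t_1}+\sqrt{t_2})^2=f'(a^*)$. Repeating a large box placed away from the edge therefore gives $\mu\ge f'(a^*)$. If $\gamma<a^*$, take $c=d=\gamma$, so that $H(mt)/m\to f'(\gamma)$. The same cutting, with (2.4) at $s=a^*$, gives $f'(\gamma)\le\max\{f'(a^*),\mu\}$. This proves (2.6), and also shows that $\Lambda(\theta)/\theta\to\mu$ as $\theta\downarrow0$.

Call the sites $N-K<x\le N$ a *wall* of width $K$. A wall of width $t_2$ is a boundary of sources rotated by $180^\circ$, so (2.6) holds for it. A wall of width $t_1$ is obtained from sources by exchanging the coordinates, which replaces $f(s)$ by $-f(1-s)$. For such a wall,

$$\begin{aligned}&\Lambda(\theta)\le f[c,c+\theta]&&\text{for } c\ge1-\gamma,\\ &\Lambda(\theta)=f[1-\gamma,1-\gamma+\theta]&&\text{if } f'(1-\gamma)<f'(1-\gamma+\theta),\\ &\mu=f'(\max\{1-\gamma,a^*\}).\end{aligned} \tag{2.7}$$

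**The current.** Let $\bar\mu$ be the larger of the constants $\mu$ of the two boundaries. Since $1/j_N=\lim_nT(nt)/n$, repeating a long block along either boundary gives $\liminf 1/j_N\ge\bar\mu$.

For the converse choose $d<a^*$ with $f'(d)=\bar\mu+\varepsilon$. For small $\theta$, (2.5) holds with $c=d-\theta$ at both boundaries. Cut a path from $0$ to $nt$ into blocks of $\lfloor N/3\ell\rfloor$ steps. For large $N$ each block meets at most one boundary, and each cutting point has at most $N$ possible positions. Jensen's inequality now gives

$$\frac1{j_N}\le\frac{f[d-\theta,d]}\theta+\frac{C\log N}{\theta N}.$$

Letting $N\to\infty$, $\theta\to0$ and $\varepsilon\to0$ in turn proves that $1/j_N\to\bar\mu$. For rule (S) this is (1.1). For rule (R) it reads

$$j=\min\big\{J(\min\{\alpha,\alpha^*\}),\ J(\max\{1-\beta,\alpha^*\})\big\}. \tag{2.8}$$

In the low density phase A the entrance has the strictly larger $\mu$, and in the high density phase B the exit does. In the maximal current phase C, $j=J(\alpha^*)$.

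## 3. Discussion of the density profile

We measure the profile from the end which does not fix the current:

$$\delta_N(r)=\begin{cases}\langle\tau_{N+1-r}\rangle-\dfrac{\alpha}{1+(\ell-1)\alpha}&\text{in phase A},\\[3mm] \langle\tau_r\rangle-\dfrac{1-\beta}{1+(\ell-1)(1-\beta)}&\text{in phase B, rule (R)}.\end{cases}$$

The excess mass beyond distance $r$ is $M_N(r)=\sum_{s=r+1}^N\delta_N(s)$.

For $a<a^*$ define $\bar a>a^*$ by $f'(\bar a)=f'(a)$. For $a<b<\bar a$ let $Y_t(a,b)$ be the root $y>1$ of

$$\frac{(1-a)(1-b)}{y^{t_1}-1}-\frac{ab}{y^{t_2}-1}=\frac{a(1-a)}{b-a}. \tag{3.1}$$

Let $b_t(a)$ be the root $b>a$ of

$$2f(b)=f(a)+f(2b-a). \tag{3.2}$$

Both roots exist and are unique, as shown in the appendix. We treat three cases. In each of them the strip has sources of rate $a<a^*$, and a wall of width $K$ and rate $\gamma$ whose constant satisfies $\mu<f'(a)$.

| case | $t$ | $a$ | $\gamma$ | $K$ | $e^{1/\xi}$ |
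|---|---|---|---|---|---|
| A, rule (S) | $(\ell,1)$ | $\alpha$ | $\beta$ | $1$ | $Y_t(\alpha,\min\{\beta,b_t(\alpha)\})$ |
| A, rule (R) | $(\ell,1)$ | $\alpha$ | $\beta$ | $\ell$ | $Y_t(\alpha,\max\{1-\beta,b_t(\alpha)\})$ |
| B, rule (R) | $(1,\ell)$ | $\beta$ | $\alpha$ | $1$ | $Y_t(\beta,\max\{1-\alpha,b_t(\beta)\})$ |

**Theorem.** *Let $\ell\ge1$ and let $\xi$ be given by the table.*

*(i) For $1\le r\le N$ we have $|\delta_N(r)|\le Cr^4e^{-r/\xi}+Ce^{-\nu N}$.*

*(ii) Assume $\alpha+\beta\ne1$ under rule (R), and $\beta\notin[b_t(\alpha),1-\alpha]$ under rule (S). Then $|M_N(r)|=e^{-r/\xi+o(r)}$ as $N\to\infty$ and then $r\to\infty$.*

*(iii) In the cases of (ii), and for all but at most one $\beta$ in the interval excluded under rule (S),*

$$\limsup_{r\to\infty}\frac1r\log\limsup_{N\to\infty}|\delta_N(r)|=-\frac1\xi . \tag{3.3}$$

An exceptional value must be allowed, since already for $\ell=1$ the profile is flat on $\alpha+\beta=1$. We shall see that under rule (R) this is so for every $\ell$.

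**Choice of parameters.** From now on $G$, $\Lambda$ and $\mu$ refer to the wall. The appendix provides numbers $a<b\le c<d<1$ with

$$\theta=b-a=d-c,\qquad f[a,b]=f[c,d]. \tag{3.4}$$

We fix them by $b=\min\{\gamma,b_t(a)\}$ in the first case of the table, and by $c=\max\{1-\gamma,b_t(a)\}$ in the other two. Put $\kappa=1/\xi$ and $\lambda=f[a,b]/\theta$. The appendix also gives

$$f'(b),\,f'(c)<\lambda<f'(d),\qquad \Phi_w[a,b]-\Phi_w[c,d]=-\kappa\,x(w). \tag{3.5}$$

By (2.6) and (2.7), $\Lambda(\theta)\le\theta\lambda$. If $b<c$, equality holds and $\Lambda$ is differentiable at $\theta$.

**Reduction to passage times.** Let $B$ be the stationary solution of sec. 2 on $x\ge0$, with source rate $a$. Let $T$ solve (2.1) in the strip and agree with $B$ on row 0. It uses the same weights as $B$ for $x\le N-K$, and independent weights of rate $\gamma$ on the wall. Let $T^0$ be the solution in which these wall weights are zero. Then $T^0\le\min\{T,B\}$.

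Choose a particle whose jumps lie about $2N^2$ periods from the origin. Let $v_r$ be its lattice point with $x(v_r)=N-r$, and put

$$\Delta(r)=E\,[T(v_r)-B(v_r)].$$

We claim, with the upper sign in phase A, that

$$\delta_N(r)=\pm j\,[\Delta(r-1)-\Delta(r)]+O(e^{-\nu N}),\qquad M_N(r)=\pm j\,\Delta(r)+O(e^{-\nu N}). \tag{3.6}$$

The proof uses coalescence of geodesics, as in [13]. Take $o$ just above row 0 with $x(o)=N$, and let $\Gamma$ be the geodesic in the strip from $o$ to $o+N^2t$. Independent blocks along the sources give $\Gamma$ a weight above $N^2(f'(a)-\varepsilon)$. Paths avoiding the sources have weight below $N^2(\mu+\varepsilon)$. Both statements fail with probability at most $Ce^{-\nu N^2}$. Outside this event $\Gamma$ visits a source $q$.

The ends of $\Gamma$ are rightmost on their antidiagonals, and $q$ is leftmost on its own. Any geodesic crossing this part of the strip therefore meets $\Gamma$ before and after $q$, and can be rerouted through $q$. Hence the later increments of a solution of (2.1) do not depend on its initial data. These increments have second moments polynomial in $N$, since each is at most the sum of the weights within distance $CN$.

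By the ergodic theorem and Little's law, $1/j_N$ is the mean time between successive particles, and $\langle\tau_x\rangle/j_N$ is the mean time a particle spends on $x$. Up to $O(e^{-\nu N})$ we may thus compute both from $T$. The mean increments of $B$ are $1/(1-a)$ and $1/a$. The bound (4.5) below, applied at $x=0$, then gives $1/j_N=f'(a)+O(e^{-\nu N})$ and $\Delta(N)=O(e^{-\nu N})$. This proves (3.6).

## 4. Density profile in the large $N$ limit

We repeatedly use Harris' inequality: increasing functions of independent variables are positively correlated.

**Upper bound.** Let $\partial$ be the set of points with $N-K-t_2<x\le N-K$. A path can enter the region $x>N-K$ only by a horizontal step from $\partial$. For $p\in\partial$ and $v=p+w\ge p$ in the strip, define three passage times from $p$ to $v$:

- $U(p,v)$ maximizes over paths starting horizontally. It uses the increments of $B$ on the row of $p$ and the unit rate weights elsewhere.
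- $V(p,v)$ maximizes over paths starting vertically. It uses the increments of $B$ on the column of $p$ and the unit rate weights elsewhere.
- $G^+(p,v)$ is $G(p,v)$ restricted to paths starting horizontally.

Where needed, fresh unit rate weights are used on $x<t_2$. Terms with no admissible path are omitted. If the rectangle $[p,v]$ avoids the sources, then $B(v)-B(p)=\max\{U,V\}$.

Let $W$ be any one of

$$U(p,v),\qquad G^+(p,v),\qquad (1+\eta)U(p,u)+G(u+t,v).$$

In the third expression $x(u)=N$, $p\le u\le v-t$, and $\eta>0$ is a small constant. It will be needed for the lower bound.

Put $\theta_0=\min\{b,a^*\}-a$. For $\theta_0\le\theta'\le\theta$ we have

$$E\,e^{\theta'W}\le C(1+|w|)^2e^{\Phi_w[d-\theta',d]}. \tag{4.1}$$

Indeed, $U$ satisfies (2.3) for every interval to the right of $a$. For $G$ we may use (2.5), because the convexity of $\Lambda$ and of $f'$, with (3.5), gives $\Lambda(\theta')\le\theta'\lambda\le f[d-\theta',d]$. For the third expression note that $f'(d-\theta')<f'(d)$. The interval $[d-\theta',d]$ can thus be moved slightly to the left and lengthened by a factor $1+\eta$ without raising the increment of $f$, uniformly in $\theta'$. Since $u-p$ is a multiple of $t$ up to $O(1)$, (4.1) follows.

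We first need a rough estimate:

$$P\big(W\ge B(v)-B(p)\big)\le Ce^{-\nu|w|}. \tag{4.2}$$

The difference $B(v)-B(p)$ is a sum along a row plus a sum along a column, each of independent terms. It is therefore exponentially concentrated about $\Phi_w'(a)$. Choose $a<c_1<d_1<a^*$ with $f'(d_1)>\mu$ and $d_1-c_1$ so small that (2.5) applies. Then $W\le(1+\eta)\Phi_w[c_1,d_1]/(d_1-c_1)+\varepsilon|w|$, except with exponentially small probability. Since $x(w)\le C$, this bound is at most $\Phi'_w(a)-\nu|w|+C$ for small $\eta$ and $\varepsilon$. This gives (4.2).

The sharp estimate is as follows. Let $x(v)=N-r$, $|w|\le Ar$ with $A$ fixed, and suppose that $[p,v]$ avoids the sources. Then for $s\ge0$,

$$P(W\ge V+s)\le Cr^2e^{-\kappa r}\big(e^{-\theta_0s}+e^{-\nu r}\big). \tag{4.3}$$

We may assume that $r$ is large, so that $x(w)<0$. Then the minimizer $z$ of $\Phi_w'$ on $(0,d]$ satisfies $z\ge a^*$. Put $b'=\min\{b,z\}$ and $\theta'=b'-a\in[\theta_0,\theta]$.

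In the quadrant at $p$, let $H$ be the passage time to $v$ with vertical rate $a$ and horizontal rate $1-b'$. Let $H^z$ be the one with rates $z$ and $1-z$. We couple them by rescaling the weights on the axes, so that $H\le\max\{V,H^z\}$. By the Burke property, $P(H^z\le s_0)\ge1/2$ for $s_0=\Phi_w'(z)+C\sqrt{|w|}$. Harris' inequality and (2.2) give

$$E\,e^{-\theta'\max\{V,s_0\}}\le2E\,e^{-\theta'H}=2e^{-\Phi_w[a,b']}.$$

Both $W$ and $V$ are increasing functions of one independent family. For $G^+$ this holds because the increments of $B$ on the column of $p$ do not depend on weights to its right. In the other two cases it is the Burke property. A second use of Harris' inequality yields

$$P(W\ge V+s)\le E\,e^{\theta'\max\{W-s,s_0\}}\;E\,e^{-\theta'\max\{V,s_0\}}\le2\big(e^{-\theta's}Ee^{\theta'W}+e^{\theta's_0}\big)e^{-\Phi_w[a,b']}.$$

Since $\Phi_w'''\ge2|w|$, we have $\theta's_0\le\Phi_w[d-\theta',d]-\nu r+C$. Moreover, by (3.5),

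$$\Phi_w[a,b']-\Phi_w[d-\theta',d]=-\kappa x(w)+\Phi_w[c,c+b-b']-\Phi_w[b',b]\ge\kappa r-C.$$

Here either $b'=b$, or $b'=z$ and $\Phi_w'$ increases on $[b',d]$. Together with (4.1) this proves (4.3).

For $W=U$ or $W=G^+$ define

$$Z_W(v)=\sum_{p\in\partial}W(p,v)\,\mathbf 1\{W(p,v)\ge B(v)-B(p)\},\qquad \bar Z_W(v)=Z_W(v)+\sum_qZ_W(q-e_2),$$

where $q\le v$ runs over the sources. Then

$$T(v)-B(v)\le\bar Z_{G^+}(v),\qquad B(v)-T^0(v)\le\bar Z_U(v). \tag{4.4}$$

For the first inequality, cut the geodesic of $T$ at the sources. A step onto a source adds the same weight to $T$ and to $B$. On each remaining piece, $T-B$ does not increase until the first step into the wall. That step starts at some $p\in\partial$, because $K\le t_1$. If the piece ends at $v'$, the subsequent gain is at most $G^+(p,v')-(B(v')-B(p))\le Z_{G^+}(v')$.

For the second inequality, cut the geodesic of $B$, including its part on row 0, in the same way. On a piece ending at $v'$, $B-T^0$ does not increase until the first step from some $p\in\partial$ into $x>N-K$. Since $T^0(v')\ge T^0(p)$, the subsequent gain is at most $B(v')-B(p)$. This is at most $U(p,v')$, and hence at most $Z_U(v')$.

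We now take expectations, for $|v|\le CN^2$ and $x(v)=N-r$, and choose $A$ large. By (4.2) and the Cauchy–Schwarz inequality, the source terms contribute at most $Ce^{-\nu N}$, and the terms with $|w|>Ar$ at most $Ce^{-\kappa r}$. There remain $O(r)$ terms. If one of their rectangles meets the sources, then $r\ge\nu N$ and (4.2) suffices. Otherwise we use (4.3) on the event $W\le C'r$ and (4.1) on its complement, with $C'$ large. Thus

$$\begin{aligned}E\,(T(v)-B(v))^+&\le C(1+r)^4e^{-\kappa r}+Ce^{-\nu N},\\ E\,(B(v)-T^0(v))&\le C(1+r)^4e^{-\kappa_{\max}r}+Ce^{-\nu N}.\end{aligned} \tag{4.5}$$

Here $\kappa_{\max}=\log Y_t(a,b_t(a))\ge\kappa$. It appears because the estimates for $U$ do not involve $\Lambda$, so that we may take $b=c=b_t(a)$ in them. Eqs. (3.6) and (4.5) prove part (i).

**Lower bound.** We show that, for $v=v_r$,

$$\liminf_{N\to\infty}P\big(T(v)\ge B(v)+1\big)\ge e^{-\kappa r-o(r)}. \tag{4.6}$$

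We plant a heavy path in short pieces, a device used for geodesics in [17]. At the same time we lower the increments of $B$.

Two large deviation bounds are needed. Let $k$ be the positive multiple of $((1-c)(1-d),\,cd)$ with $x(k)=-1$. It exists since $f'(c)<f'(d)$, and it satisfies $\Phi_k'(c)=\Phi_k'(d)$. Under this condition the upper tail of $L$ is known [18]:

$$P\big(L(0,\lfloor mk\rfloor)\ge m\Phi_k'(c)\big)\ge e^{-m(\theta\Phi_k'(c)-\Phi_k[c,d])-o(m)}. \tag{4.7}$$

If $b<c$, put $\sigma=\Lambda'(\theta)\ge\lambda$. The Gärtner–Ellis lower bound [19] gives

$$P\big(G(o,o+mt)\ge m(\sigma-\varepsilon)\big)\ge e^{-m(\theta\sigma-f[c,d])-o(m)}. \tag{4.8}$$

*Step 1: the path.* Put $n=0$ if $b=c$, and otherwise

$$n=\frac{\Phi_k'(b)-\Phi_k'(c)}{\sigma-f'(b)}>0 .$$

Let $w=r(nt+k)$ and choose $u$ with $x(u)=N$ and $v-u=w+O(1)$. Consider the broken line which runs from $u$ along the wall for $rn$ periods, and then in direction $k$ to $v$. Assign to it the weight $\sigma$ per period on the first leg and $\Phi_k'(c)$ per vector $k$ on the second. By the choice of $n$ the total is $\Phi_w'(b)$.

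Define the concave, homogeneous and Lipschitz function

$$g(w')=\min_{a\le s\le b}\Phi'_{w'}(s).$$

The convex function $\Phi_k'$ decreases on $(0,c]$. If $b<c$, then $\Phi_w'(c)\le\Phi_w'(b)$, because $f'(c)<\sigma$. In either case $\Phi_w'$ decreases on $(0,b]$, so the total weight equals $g(w)$.

Let $\pi(q)$ be the weight assigned to the part of the line after $q$. Up to rounding,

$$\pi(q)\le g(v-q). \tag{4.9}$$

This holds at $u$ and on the second leg, and hence on the first leg by concavity.

*Step 2: lowering $B$.* Let $\mathcal L$ be the event that

$$B(q)-B(u)\le g(w)-g(v-q)+\varepsilon r \tag{4.10}$$

for all $q$ on the south and west sides of $[u,v]$. The two sides are independent. On the south side the condition has probability tending to 1, since $g(w)-g(w-ie_1)\ge i/(1-b)\ge i/(1-a)$.

On the west side we use the sample path form of Cramér's theorem [19]. Let $s(m)$ be the minimizer defining $g(w')$ for $w'=(w_1,m)$. We ask the increments of rate $a$ to follow the slope $1/s(m)$, at a cost $\log(s/a)-1+a/s$ per step. This cost is the derivative in $m$ of $\Phi_{w'}[a,s]-(s-a)\Phi'_{w'}(s)$, because $\Phi''_{w'}(s)\,ds/dm=0$. Since $s(0)=a$ and $s(w_2)=b$,

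$$P(\mathcal L)\ge e^{-\Phi_w[a,b]+\theta g(w)-o(r)}. \tag{4.11}$$

*Step 3: planting.* Start the broken line at $q_0=u+t$ and divide each leg into $n_0$ equal pieces. Round the ends to lattice points, with $x=N$ on the first leg. Let $\mathcal U$ be the event that, on each piece, $G$ is at least the assigned weight minus $\varepsilon r/n_0$. We drop this requirement for those pieces of the second leg whose rectangles reach $x>N-K$. Their number is bounded independently of $n_0$. By (4.7) and (4.8),

$$P(\mathcal U)\ge e^{-\theta g(w)+\Phi_w[c,d]-o(r)}. \tag{4.12}$$

Write $\varepsilon'=C(\varepsilon+1/n_0)$. On $\mathcal U$ we have $G(q_0,v)\ge g(w)-\varepsilon'r$.

Let $\Gamma$ be the concatenation of the geodesics of the pieces, without $q_0$. Given $\mathcal U$, the following two statements hold with probability tending to 1.

(a) $G(q_0,q)+L(q,v)\le g(w)+\varepsilon r$ for all $q_0\le q\le v$ with $x(q)\le N$. By (2.3) and (2.5), this fails with probability at most $Cr^4e^{-\theta(g(w)+\varepsilon r)+\Phi_w[c,d]}$, which is negligible against (4.12).

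(b) Every path from $q$ to $q'\le v$ which, after its first point, stays in the open quadrant at $u$ and avoids $\Gamma$ has unit rate weight at most $g(q'-q)+\varepsilon r$. Given $\Gamma$ and its weights, the other weights are conditioned on a decreasing event. So (b) follows from (2.4) and Harris' inequality.

Assume $\mathcal L$, $\mathcal U$, (a) and (b). Follow the geodesic of $B$ to $v$ from its last point on the south or west side of $[u,v]$. Let $q$ be its first point on $\Gamma$ and $q'$ the point before it. Let $q^-$ be the predecessor of $q$ on $\{q_0\}\cup\Gamma$. By (4.10), (b) and the superadditivity of $g$,

$$B(q')-B(u)\le g(w)-g(v-q')+\varepsilon'r.$$

By (a), the definition of $\mathcal U$ and (4.9),

$$B(v)-B(q')\le L(q^-,v)\le g(w)+\varepsilon r-G(q_0,q^-)\le g(v-q')+\varepsilon'r.$$

The events $\mathcal U$, (a) and (b) depend only on weights in the open quadrant, and so are independent of $\mathcal L$. Multiplying (4.11) and (4.12) and using (3.5), we find for every $\zeta>0$ that

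$$P(\mathcal E)\ge e^{-\kappa r-o(r)},\qquad \mathcal E=\{G(q_0,v)\ge B(v)-B(u)-\zeta r\}. \tag{4.13}$$

For large $N$ this probability does not depend on $N$.

*Step 4: reaching $u$ inside the strip.* Let $p\in\partial$ be the point from which the geodesic of $B$ to $u$ first steps into $x>N-K$. Then $T^0(u)\ge T^0(p)=B(p)$. By (4.2), the geodesic meets a source after $p$ with probability at most $Ce^{-\nu N}$. Otherwise

$$U(p,u)\ge B(u)-B(p)\ge B(u)-T^0(u).$$

If moreover $\mathcal E$ holds and $B(u)-T^0(u)>2\zeta r/\eta$, it follows that

$$(1+\eta)U(p,u)+G(q_0,v)\ge B(v)-B(p)+\zeta r .$$

Sum (4.2) and (4.3) over $p$, with $A$ large. The result is exponentially smaller than $e^{-\kappa r}$. So (4.13) remains true, as $N\to\infty$, if we add to $\mathcal E$ the condition $T^0(u)\ge B(u)-2\zeta r/\eta$.

Finally, the wall weight at $q_0$ is independent of $B$, $T^0$ and $G(q_0,v)$. It exceeds $(1+2/\eta)\zeta r+1$ with probability $e^{-\gamma(1+2/\eta)\zeta r-\gamma}$. In that case

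$$T(v)\ge T^0(u)+\omega_{q_0}+G(q_0,v)\ge B(v)+1 .$$

Since $\zeta$ is arbitrary, (4.6) follows.

**Phases $\mathrm A_{\rm I}$ and $\mathrm B_{\rm I}$.** These are the regions in which $b<c$, so that $\kappa<\kappa_{\max}$. We have

$$\Delta(r)\ge P\big(T(v_r)\ge B(v_r)+1\big)-E\big(B(v_r)-T^0(v_r)\big).$$

By (4.5) and (4.6) the first term dominates. Hence $\Delta(r)=e^{-\kappa r+o(r)}$, which proves (ii) in these phases.

**Phases $\mathrm A_{\rm II}$ and $\mathrm B_{\rm II}$, and the transition lines.** Here $b=c$ and $\kappa=\kappa_{\max}$. Take two wall rates $\gamma<\gamma'$ in this range, and couple the wall weights by the factor $\gamma'/\gamma$. If $T^{\gamma'}(v_r)\ge B(v_r)+1$, the geodesic of $T^{\gamma'}$ collects weight at least 1 on the wall. Therefore

$$\liminf_{N\to\infty}\big[\Delta^\gamma(r)-\Delta^{\gamma'}(r)\big]\ge(\gamma'/\gamma-1)\,e^{-\kappa r-o(r)}. \tag{4.14}$$

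The rate $1-a$ lies in this range. Under rule (R) with $\gamma=1-a$, the wall sites are exactly the sites without a lower neighbour, and the Burke property holds in the strip. So $\Delta=0$ and the profile is flat. Then (4.14) gives (ii) for every other rate.

Under rule (S) with $\gamma=1-a$, the weights are stochastically no larger than under rule (R), so $\Delta\le0$. Then (4.14) gives (ii) for $\beta>1-\alpha$.

If (3.3) fails, then by (i) the quantity $\limsup_N|M_N(r)|$ decays at a rate strictly larger than $\kappa$. This is impossible when (ii) holds. By (4.14) it cannot happen for two different values of $\gamma$. This proves (iii) and completes the proof of the theorem.

## 5. Discussion of the phase diagram

For $\ell=1$, eqs. (3.1) and (3.2) give

$$Y_t(a,b)=\frac{b(1-b)}{a(1-a)},\qquad b_t(a)=\frac12 .$$

We recover the five phases of [3] and the localization lengths in the four phases with exponential decay.

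For general $\ell$, consider the standard model in phase A, where $\alpha<\min\{\beta,\alpha^*\}$. The line $\beta=\beta_c(\alpha)$ between $\mathrm A_{\rm I}$ and $\mathrm A_{\rm II}$ is given by

$$\beta_c^2\,(1-\alpha)^\ell(1+\alpha-2\beta_c)^\ell=\alpha(2\beta_c-\alpha)(1-\beta_c)^{2\ell},\qquad \alpha<\beta_c<\frac{1+\alpha}2 . \tag{5.1}$$

With $b=\min\{\beta,\beta_c\}$, the number $y=e^{1/\xi}$ is the positive root of

$$\alpha(1-\alpha)(y^\ell-1)+\alpha b(b-\alpha)(1+y+\dots+y^{\ell-1})=(1-\alpha)(1-b)(b-\alpha). \tag{5.2}$$

The length $\xi$ decreases strictly with $\beta$ below $\beta_c$ and is constant above it, so it is not analytic on this line.

Step 1 of sec. 4 shows what distinguishes the two subphases. In $\mathrm A_{\rm I}$ a long queue is produced, at the optimal exponential cost, by an exit that stays slow for a time proportional to $r$. In $\mathrm A_{\rm II}$ the leg along the wall is absent. The delay then arises in the bulk, and $\beta$ drops out.

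Two features of the case $\ell=1$ do not survive. First, the straight subphase lines were traced in [3] to a factorization of the slope of the profile. For $\ell\ge2$ the lines are curved. In particular $\alpha^*<\beta_c(\alpha)<1/2$, and $\beta_c$ runs from $1/2$ at $\alpha=0$ to $\alpha^*$ at the triple point. The subphase line therefore does not continue the boundary $\beta=\alpha^*$ of the maximal current phase.

Second, domain wall theory [8] treats the shock as a nearest neighbour random walk and gives $\xi_{\rm DW}^{-1}=\log(J(\beta)/J(\alpha))$. This is exact in $\mathrm A_{\rm I}$ for $\ell=1$. Expanding (5.2) near the coexistence line, we find

$$\frac1\xi=\frac{(1-\alpha)^2-\ell\alpha^2}{\ell\,\alpha(1-\alpha)}\,(\beta-\alpha)+O\big((\beta-\alpha)^2\big),\qquad \lim_{\beta\downarrow\alpha}\frac{\xi}{\xi_{\rm DW}}=\frac{\ell}{1+(\ell-1)\alpha}. \tag{5.3}$$

For $\ell\ge2$ the ratio lies strictly between 1 and $\ell$. Neither steps of one site nor steps of one particle length give the correct result, even where $\xi$ diverges.

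For $\ell\ge2$ we have not determined the power of $r$ that multiplies $e^{-r/\xi}$. The profiles in phase C, on the coexistence line, and in phase B under rule (S) also remain open.

## Appendix. Some useful properties of the function $f$

Fix $a<a^*$ and $b\in(a,\bar a)$, and put $\theta=b-a$. Since $f'''>0$, the function $s\mapsto f[s,s+\theta]$ is strictly convex. It decreases at $s=a$ and diverges as $s\uparrow1-\theta$. So exactly one $c>a$ satisfies (3.4) with $d=c+\theta$. It is the zero of

$$\psi(b,c)=\frac{f(b+c-a)-f(b)-f(c)+f(a)}{(b-a)(c-a)}=\int_0^1\!\!\int_0^1f''\big(a+s_1(b-a)+s_2(c-a)\big)\,ds_1\,ds_2 . \tag{A.1}$$

This function is symmetric, strictly increasing in each variable, and vanishes at $(a,\bar a)$. Hence $b\mapsto c$ is a continuous decreasing involution of $(a,\bar a)$. Its unique fixed point is $b_t(a)$, and $b\le c$ exactly when $b\le b_t(a)$.

Let $b\le c$. The strictly convex function $f'-\lambda$ has mean zero on both $[a,b]$ and $[c,d]$, so it has one zero inside each interval. It is negative between these zeros and positive outside them. This gives the inequalities in (3.5).

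From $a+d=b+c$ we get

$$bc-ad=(1-b)(1-c)-(1-a)(1-d)=(b-a)(c-a)>0. \tag{A.2}$$

The equation $f[a,b]=f[c,d]$ therefore says that, for some $y=e^\kappa>1$,

$$y^{t_1}=\frac{bc}{ad},\qquad y^{t_2}=\frac{(1-b)(1-c)}{(1-a)(1-d)}. \tag{A.3}$$

This is the identity in (3.5). By (A.2) and (A.3), the left side of (3.1) equals

$$\frac{a(1-a)\,[(1-b)d-b(1-d)]}{(b-a)(c-a)}=\frac{a(1-a)}{b-a},$$

so $y$ solves (3.1). Multiplying (3.1) by $y^\ell-1$ gives a polynomial of degree $\ell$ whose coefficients change sign at most once. By Descartes' rule the positive root is unique. Since (A.3) is symmetric in $b$ and $c$, we have $Y_t(a,b)=Y_t(a,c)$.

For fixed $y$, (3.1) is quadratic in $b$. If $b_1<b_2\le b_t(a)$ gave the same $y$, then $b_1$, $b_2$ and the partner $c$ of $b_1$ would be three distinct roots. Thus $Y_t(a,\cdot)$ is injective on $(a,b_t(a)]$. It is continuous, exceeds 1, and tends to 1 as $b\downarrow a$, so it is strictly increasing there.

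Finally, $\psi(b,b)$ has the sign of $\int_0^{b-a}[f'(b+s)-f'(b-s)]\,ds$. The integrand has the sign of

$$t_1(b^2-s^2)-t_2\big((1-b)^2-s^2\big).$$

This equals $(t_2-t_1)s^2$ at $b=a^*$ and $(t_1-t_2)(\tfrac14-s^2)$ at $b=\tfrac12$. Together with $a<b_t(a)<(1+a)/2$, it shows that for $\ell\ge2$ the value $b_t(a)$ lies strictly between $a^*$ and $1/2$.

As $a\uparrow a^*$ we have $b_t(a)\to a^*$, since $a<b_t(a)<\bar a$. As $a\downarrow0$ the left side of (3.2) stays bounded, so $1+a-2b_t(a)$ is of exact order $a^{t_2/t_1}$. Hence $b_t(a)\to1/2$, and for $\ell\ge2$ the function $b_t$ is not affine.
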